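# The combinatorial unit ball of measured foliations: a sharp lower bound and the large genus limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Thurston volume $\mathscr B^{\rm comb}$ of the unit ball of measured foliations is the leading coefficient in the count of multicurves on a metric ribbon graph. We prove a lower bound for it which holds in every topology, involves only the boundary lengths, and has the best possible exponential rate. We then find its limit law under the Kontsevich measure, in large genus and with one boundary. The law is log-normal. The typical value is exponentially larger than the minimum, and exponentially smaller than the mean given by the Masur–Veech volume.

## 1. Introduction

### 1.1 Unit balls and multicurves

Let $\Sigma$ be a connected oriented surface of genus $g$ with $n>0$ boundaries, where $2g-2+n>0$. A trivalent spine of $\Sigma$ has
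$$V=4g-4+2n\ \text{ vertices},\qquad E=6g-6+3n\ \text{ edges}.$$
Let $\mathcal M^{\rm comb}_{g,n}(L)$ be the moduli space of metric ribbon graphs with boundary lengths $L=(L_1,\dots,L_n)$, equipped with the Kontsevich measure $\mu_{\rm K}$ [Kon]. Such a graph $\mathbf G$ defines a length function on measured foliations. Its unit ball has Thurston volume
$$\mathscr B^{\rm comb}_{g,n}(\mathbf G)=\lim_{r\to\infty}\frac{\#\{\text{multicurves of length at most } r\}}{r^{6g-6+2n}}.$$
This function was introduced in [ABCGLW] as the counterpart of Mirzakhani's function $\mathscr B_{g,n}$ on the hyperbolic moduli space $\mathcal M_{g,n}(L)$ [Mir08]. Both integrate to the Masur–Veech volume (see [BCDGW, Section 1.2]):
$$\int\mathscr B^{\rm comb}_{g,n}\,d\mu_{\rm K}=\int\mathscr B_{g,n}\,d\mu_{\rm WP}=\frac{{\rm MV}_{g,n}}{2^{4g-2+n}(4g-4+n)!\,(6g-6+2n)}.\tag{1.1}$$

The large genus behaviour of this integral is known [Agg], as is the law of the short cycles of a random metric ribbon graph [BGL]. Neither says how many multicurves an individual surface has. Arana-Herrera and Athreya [AHA, Section 5] ask how $\mathscr B_{g,n}$ behaves as a random variable in large genus. In the combinatorial setting, Borot, Charbonnier, Delecroix, Giacchetto and Wheeler [BCDGW] determined which moments are finite. For $n=1$ their threshold is $1+\frac1{3(2g-3)}$, so no fixed moment above the first exists in large genus.

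We study the function itself. Define $\mathscr Z(\mathbf G)$, which is invariant under dilations, by
$$\mathscr B^{\rm comb}_{g,n}(\mathbf G)=\frac{2^{1-V}L_1\cdots L_n}{(6g-6+2n)!}\Big(\frac{2E}{L_1+\dots+L_n}\Big)^{E}\,\mathscr Z(\mathbf G).\tag{1.2}$$

### 1.2 The smallest unit ball

Let $\triangle\subset\mathbb R_{\ge0}^3$ be the set of triples satisfying the three triangle inequalities, and put
$$\kappa=\sup\Big\{\int_\triangle f(x)f(y)f(z)\,dx\,dy\,dz\ \Big|\ f\ge0,\ \int_0^\infty f(x)^2\mathrm e^{x}dx=1\Big\}.\tag{1.3}$$
We shall see that $0.339<\kappa<0.38$.

**Theorem 1.1.** *For all $(g,n)$, all $L$ and all $\mathbf G\in\mathcal M^{\rm comb}_{g,n}(L)$,*
$$\mathscr Z(\mathbf G)\ge\kappa^{V}.$$
*The constant is optimal: on $\mathcal M^{\rm comb}_{g,1}(L)$ we have $\inf\mathscr Z=\kappa^V\mathrm e^{O(g^{2/3})}$.*

This is an analogue for multicurves of Schrijver's bound on perfect matchings [Sch].

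### 1.3 Random geometry in large genus

**Theorem 1.2.** *Let $\mathbf G$ be random in $\mathcal M^{\rm comb}_{g,1}(L)$, with law proportional to $\mu_{\rm K}$. There are constants $\sigma>0$ and $\kappa_{\rm typ}$, with*
$$\kappa<\kappa_{\rm typ}<2\mathrm e^{-3/2},$$
*such that as $g\to\infty$:*

1. *$\mathscr Z(\mathbf G)^{1/V}\to\kappa_{\rm typ}$ in probability, whereas $(\mathbb E\mathscr Z)^{1/V}\to2\mathrm e^{-3/2}$;*
2. *$g^{-1/2}\big(\log\mathscr B^{\rm comb}_{g,1}-\mathbb E\log\mathscr B^{\rm comb}_{g,1}\big)$ converges in law to a centred Gaussian of variance $\sigma^2$;*
3. *there are sets of probability tending to $1$ which carry an exponentially small fraction of the integral (1.1).*

The statement about the mean is a direct consequence of [Agg]. The constants $\kappa_{\rm typ}$ and $\sigma$ are given by (4.4) and (4.5). The proofs have three ingredients:

- a formula for $\mathscr Z$ as an average of Laplacian determinants over conductances and ${\rm SO}(3)$ connections;
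- two applications of a correlation inequality, which compare a graph with its covers;
- a comparison with the trivalent tree, which the homogeneity of the Thurston measure forces to be sharp.

Several tools come from statistical mechanics. The correlation inequality is Ruozzi's [Ruo], and the use of covers to obtain sharp lower bounds follows [Von, Ruo, Csi]. That method does not apply directly, because $\triangle$ is not a sublattice of $\mathbb R^3$. Gaussian mixtures and the monotonicity of their conductances appear in [BK, Buc], and the local approximation of determinants in [Lyo]. Volumes of other polytopes on graphs of large girth are studied in [GR].

### 1.4 Consequences for hyperbolic surfaces

**Corollary 1.3.** *(a) If $X\in\mathcal M_{g,n}(L)$ has a spine of total hyperbolic length $S$, then*
$$\mathscr B_{g,n}(X)\ge\frac{2L_1\cdots L_n}{(6g-6+2n)!}\Big(\frac\kappa2\Big)^V\Big(\frac ES\Big)^E.$$

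*(b) There are numbers $L_g$ and $c>0$ with the following property. Let $X$ be Weil–Petersson random in $\mathcal M_{g,1}(L)$, with $L\ge L_g$. Then $g^{-1/2}\log\mathscr B_{g,1}(X)$, suitably centred, converges to a Gaussian of variance $\sigma^2$. Moreover $\mathscr B_{g,1}(X)\le\mathrm e^{-cg}\,\mathbb E\mathscr B_{g,1}$ with probability tending to $1$.*

*Proof.* (a) Hyperbolic lengths are at most the lengths measured along the spine. The face perimeters of the spine are at least $L_i$ and add up to $2S$. Apply Theorem 1.1.

(b) Fix $g$ and let $L\to\infty$. After rescaling, $\mathscr B_{g,1}$ converges pointwise to $\mathscr B^{\rm comb}_{g,1}$, and the density of $\mu_{\rm WP}$ with respect to $\mu_{\rm K}$ tends to $1$ (see [Mon] and [BCDGW, Section 1.3]). The total volumes converge [Mir07], so the probability measures converge in total variation by Scheffé's lemma. The means converge by (1.1). It remains to take $L_g$ large enough. ∎

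We do not settle the question of [AHA] for closed or punctured hyperbolic surfaces.

### 1.5 Organisation of the paper

Section 2 establishes the integral formulas. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Each of these two sections begins by reducing its theorem to three propositions. Appendix A contains a moment bound used in Section 4.4.

## 2. Integral formulas for the volume

### 2.1 Combinatorial background

Graphs are finite and trivalent, and may have loops, multiple edges and several components. We write $V$ and $E=3V/2$ for their numbers of vertices and edges. A sequence of graphs is *tree-like* if, for each $r$, the number of cycles of length at most $r$ is $o(V)$.

Let $C_G\subset\mathbb R_{\ge 0}^E$ be the cone of edge weights whose triple at each vertex lies in $\triangle$, and set
$$\mathcal Z(G,\ell)=\int_{C_G}\mathrm e^{-\ell\cdot x}\,dx .$$

Suppose that $G$ is a spine of $\Sigma$. By [BCDGW, Section 2.2], $C_G$ parametrises measured foliations in which boundary-parallel leaves are allowed, and their length is $\ell\cdot x$. Multicurves are the integer points with even sum at each vertex, a lattice of index $2^{V-1}$. The unit ball in $C_G$ therefore has Thurston volume $2^{1-V}\mathcal Z/E!$. By the same reference, discarding boundary-parallel leaves multiplies this by $E!\,L_1\cdots L_n/(6g-6+2n)!$. Hence
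$$\mathscr Z(\mathbf G)=\mathcal Z(G,\ell/\bar\ell),\qquad \bar\ell=\frac1E\sum_e\ell_e.\tag{2.1}$$
Vertices of higher valency are resolved with edges of length zero. By monotone convergence, it suffices to prove lower bounds for positive $\ell$.

In the *configuration model*, $V$ vertices carry three cyclically ordered half-edges each, and the half-edges are matched uniformly at random. The number of cycles of any given length has bounded second moment. There are $\frac{2(6g-3)!}{12^g g!(3g-2)!}$ rooted trivalent one-face maps of genus $g$ [WL]. By Stirling's formula, for $V=4g-2$,
$$\mathbb P(\text{one face})\sim\frac{2}{3V}.\tag{2.2}$$

The Kontsevich measure is the same multiple of Lebesgue measure on all top-dimensional cells [Kon]. So the random graph of Theorem 1.2 is obtained, up to scale, as follows: take the configuration model conditioned to have one face, and give its edges independent exponential lengths of mean $1$. By (2.2) and the second moment bound, the resulting graph is tree-like in probability. It has no loops, since a loop would bound a face.

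### 2.2 Conductances and connections

Orient the edges arbitrarily. Attach to each edge $e=(a,b)$ a conductance $c_e>0$ and a rotation $R_e\in{\rm SO}(3)$. For $\tau\in(\mathbb R^3)^V$, put
$$\nabla_e\tau=\tau_a-R_e\tau_b,\qquad\langle\tau,\Delta_{R,c}\tau\rangle=\sum_ec_e|\nabla_e\tau|^2 .$$
For $\epsilon\ge0$, with $dR$ the Haar probability measure, define
$$D_\epsilon(G,c)=\int\det(\epsilon+\Delta_{R,c})^{-1/2}\,dR .$$
We also set
$$\gamma_\ell(dc)=\ell c\,\mathrm e^{-\ell^2c/2}dc,\qquad K_\ell(t,u)=\frac{\ell}{(\ell^2+(t-u)^2)(\ell^2+(t+u)^2)}.$$

The next formula is an analytic form of the known relation between $C_G$ and ${\rm SL}_2$ character varieties [Man].

**Proposition 2.1.** *We have*
$$\mathcal Z(G,\ell)=\pi^{-V/2}\int_{\mathbb R_+^E} D_0(G,c)\prod_e\gamma_{\ell_e}(dc_e)=\Big(\frac{2^{7/2}}{\pi}\Big)^{V}\int_{\mathbb R_+^V}\prod_{e=(a,b)}K_{\ell_e}(t_a,t_b)\prod_vt_v^2\,dt_v .$$

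*Proof.* For $\epsilon\in(0,1)$, let
$$\chi_\epsilon(x,y,z)=\frac4\pi\int_0^\infty\frac{\sin xt\,\sin yt\,\sin zt}{t}\,\mathrm e^{-\epsilon t^2/2}dt,\qquad w_{\epsilon,\ell}(x)=\int_\epsilon^{1/\epsilon}\frac{\ell\,\mathrm e^{-x^2/2c-\ell^2c/2}}{\sqrt{2\pi c}}\,dc .$$
With $s(x)=\frac12{\rm erf}(x/\sqrt{2\epsilon})$, we have
$$\chi_\epsilon=s(x+y-z)+s(x-y+z)+s(y+z-x)-s(x+y+z).$$
So $\chi_\epsilon$ is bounded by $2$ and tends to $\mathbf 1_\triangle$, locally uniformly off $\partial\triangle$. It is also non-negative. Indeed, by Fourier inversion in $\mathbb R^3$, $\chi_\epsilon/xyz$ is proportional to the density at $0$ of the sum of a Gaussian vector and three independent uniform vectors of norms $x,y,z$. Furthermore $w_{\epsilon,\ell}(x)$ increases to $\mathrm e^{-\ell x}$, locally uniformly. Hence
$$\mathcal Z_\epsilon(G,\ell):=\int_{\mathbb R_+^E}\prod_v\chi_\epsilon(x|_v)\prod_ew_{\epsilon,\ell_e}(x_e)\,dx\tag{2.3}$$
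tends to $\mathcal Z(G,\ell)$ as $\epsilon\to0$. Here $x|_v$ is the triple at $v$.

Insert the definitions and integrate over each $x_e$, using
$$\int_0^\infty w_{\epsilon,\ell}(x)\sin tx\,\sin ux\,dx=\frac{tu}2\int_\epsilon^{1/\epsilon}k_c(t,u)\,\gamma_\ell(dc),\qquad k_c(t,u)=\mathrm e^{-c(t^2+u^2)/2}\,\frac{\sinh ctu}{ctu}.$$
The average of $\mathrm e^{-c|\nabla_e\tau|^2/2}$ over $R_e$ is $k_c(|\tau_a|,|\tau_b|)$. Writing the determinant as a Gaussian integral in polar coordinates gives
$$D_\epsilon(G,c)=\Big(\frac2\pi\Big)^{V/2}\int_{\mathbb R_+^V}\prod_{e=(a,b)}k_{c_e}(t_a,t_b)\prod_vt_v^2\,\mathrm e^{-\epsilon t_v^2/2}dt_v.\tag{2.4}$$
It follows that
$$\mathcal Z_\epsilon(G,\ell)=\pi^{-V/2}\int_{[\epsilon,1/\epsilon]^E}D_\epsilon(G,c)\prod_e\gamma_{\ell_e}(dc_e).\tag{2.5}$$
Monotone convergence gives the first formula, and shows that $\mathcal Z_\epsilon\le\mathcal Z$. The second formula follows from $\int k_c\,\gamma_\ell(dc)=4K_\ell$. ∎

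For fixed $(G,\ell)$, let $\mathbf P$ be the probability measure on triples $(c,R,\tau)$ with density proportional to
$$\prod_ec_e\exp\Big(-\frac{c_e}2\big(\ell_e^2+|\nabla_e\tau|^2\big)\Big).\tag{2.6}$$
We write $\mathbf E$ for its expectation, and keep $\mathbb E$ for averages over graphs and lengths. The norms $t_v=|\tau_v|$ have density proportional to the last integrand of Proposition 2.1.

Put $\bar x_e=-\partial_{\ell_e}\log\mathcal Z$, the mean of $x_e$ for the weight $\mathrm e^{-\ell\cdot x}$ on $C_G$. Differentiating the first formula of Proposition 2.1, and using that $c_e$ has a Gamma law given $(R,\tau)$, we get
$$\ell_e\bar x_e=\ell_e^2\,\mathbf E[c_e]-1=3-\mathbf E\big[c_e|\nabla_e\tau|^2\big].\tag{2.7}$$
Since $\mathcal Z$ is homogeneous of degree $-E$,
$$0\le\ell_e\bar x_e\le3,\qquad\sum_e\ell_e\bar x_e=E.\tag{2.8}$$

### 2.3 An example, and the size of $\kappa$

Let $G$ be a square with two opposite sides doubled, and let $\ell=1$. If the simple edges have weights $x<x'$, each double edge integrates to $x\mathrm e^{-x'}$. Thus
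$$\mathcal Z(G,1)=2\int_{0<x<x'}x^2\mathrm e^{-x-3x'}dx\,dx'=\frac1{48},$$
and Theorem 1.1 gives $\kappa\le48^{-1/4}<0.38$. Taking $f$ proportional to $x\mathrm e^{-2x}$ in (1.3) gives $\kappa\ge\frac7{1024}(27/2)^{3/2}>0.339$.

## 3. The minimum of $\mathscr B^{\rm comb}$

### 3.1 Main result

Covers of $G$ carry the pulled-back lengths, and $G_N$ denotes a cover of degree $N$.

**Proposition 3.1.** *For every $\epsilon\in(0,1)$ and every tree-like sequence of covers $G_N$,*
$$\limsup\mathcal Z_\epsilon(G_N,\ell)^{1/N}\le\mathcal Z(G,\ell).$$

**Proposition 3.2.** *If $\bar\ell=1$ and $0<\kappa'<\kappa$, there are $\epsilon$ and a tree-like sequence of covers with $\liminf\mathcal Z_\epsilon(G_N,\ell)^{1/N}\ge\kappa'^{\,V}$.*

**Proposition 3.3.** *In the configuration model, $\mathbb E\,\mathcal Z(G,1)\le\kappa^V\mathrm e^{O(V^{2/3})}$.*

*Proof of Theorem 1.1 assuming Propositions 3.1–3.3.* The first two propositions and (2.1) give the lower bound. By (2.2), Proposition 3.3 remains true after conditioning on one face, which gives optimality. ∎

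### 3.2 Comparison with covers: proof of Proposition 3.1

Given vectors $x^1,\dots,x^N\in\mathbb R^m$, let $x^{(j)}$ be the vector of their $j$-th largest entries, taken coordinate by coordinate. A function $h$ is *log-supermodular* if $h(x)h(y)\le h(x\wedge y)h(x\vee y)$. Sorting by successive exchanges then gives
$$\prod_jh(x^j)\le\prod_jh(x^{(j)}).\tag{3.1}$$

**Lemma 3.4** (Ruozzi). *Let $I$ be an interval and $\mu$ a finite product measure on $I^m$. Let $f$ and $h$ be positive continuous functions on $I^m$ and $(I^m)^N$. If $h$ is log-supermodular and $h(x^1,\dots,x^N)\le\prod_jf(x^{(j)})$, then $\int h\,d\mu^{\otimes N}\le(\int f\,d\mu)^N$.*

This is [Ruo, Theorem 3.8], stated there for sums of non-negative functions over $\{0,1\}^m$. To pass to finitely supported $\mu$, embed each finite chain as a sublattice of a cube, extend the functions by zero, and absorb the weights into $f$ and $h$. The general case follows by approximation on compact subintervals.

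Fix $\epsilon$, and restrict conductances to $[\epsilon,1/\epsilon]$. Let $\widetilde\Delta_c$ be the scalar Laplacian of the universal cover of $G$. Choosing a lift $\tilde v$ of each vertex, define
$$\Lambda(G,c)=\sum_v\big[\log(\epsilon+\widetilde\Delta_c)\big]_{\tilde v\tilde v}.$$
Pulling $c$ back to a cover multiplies $\Lambda$ by the degree.

**Lemma 3.5.** *Along a tree-like sequence, $\log\det(\epsilon+\Delta_{R,c})=3\Lambda(G,c)+o(V)$, uniformly in $R$ and $c$. For every $G$, the function $\mathrm e^{-\Lambda(G,\cdot)}$ is log-supermodular.*

*Proof.* All spectra lie in $[\epsilon,\epsilon+6/\epsilon]$, where $\log$ is a uniform limit of polynomials. The diagonal block at $v$ of a polynomial in $\Delta_{R,c}$ depends only on a bounded neighbourhood of $v$. If this neighbourhood is a tree, the rotations can be removed by a change of basis at each vertex. The block is then scalar and equals the corresponding entry on the universal cover. This proves the first claim.

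For the scalar Laplacian $\Delta_c=\sum_ec_eb_eb_e^{T}$ of a finite graph,
$$\partial_{c_e}\partial_{c_f}\log\det(\epsilon+\Delta_c)=-\langle b_e,(\epsilon+\Delta_c)^{-1}b_f\rangle^2\le0.\tag{3.2}$$
Every graph has a tree-like sequence of covers, for instance random ones. Along it, $N^{-1}\log\det(\epsilon+\Delta_c)$ tends to $\Lambda(G,c)$, which gives the second claim. ∎

The next two lemmas apply Lemma 3.4 first to the vertex variables and then to the edge variables.

**Lemma 3.6.** *For every graph, $D_\epsilon(G,c)\ge\mathrm e^{-\frac32\Lambda(G,c)}$.*

*Proof.* The kernel $k_c$ is log-supermodular, because for $z=ctu$,
$$\partial_t\partial_u\log k_c=c\Big(\coth z-\frac z{\sinh^2z}\Big)\ge0 .$$
Let $f$ and $h$ be the products of the kernels over the edges of $G$ and of a cover $G_N$. Inequality (3.1), applied to the $N$ lifts of each edge, verifies the hypothesis of Lemma 3.4. By (2.4), $D_\epsilon(G_N,c)\le D_\epsilon(G,c)^N$. Now take a tree-like sequence and use Lemma 3.5. ∎

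Define
$$\mathcal Y(G)=\pi^{-V/2}\int_{[\epsilon,1/\epsilon]^E}\mathrm e^{-\frac32\Lambda(G,c)}\prod_e\gamma_{\ell_e}(dc_e).$$

**Lemma 3.7.** *For every cover, $\mathcal Y(G_N)\le\mathcal Y(G)^N$.*

*Proof.* Let $c$ be conductances on $G_N$, and let $c^{(j)}_e$ be the $j$-th largest one above the edge $e$ of $G$. By Lemmas 3.4 and 3.5, it suffices to show that
$$\Lambda(G_N,c)\ge\sum_j\Lambda(G,c^{(j)}).$$
Let $\widehat G\to G$ be the cover of degree $N!$ whose points are the orderings of the fibres of $G_N$. Taking the $j$-th element of an ordering defines a cover $p_j\colon\widehat G\to G_N$ of degree $(N-1)!$. Sorting the vectors $p_1^*c,\dots,p_N^*c$ gives the pull-backs of $c^{(1)},\dots,c^{(N)}$. So (3.1) on $\widehat G$ yields
$$N!\,\Lambda(G_N,c)=\sum_j\Lambda(\widehat G,p_j^*c)\ge N!\sum_j\Lambda(G,c^{(j)}).\qquad∎$$

By (2.5) and Lemmas 3.6 and 3.7,
$$\mathcal Z(G,\ell)\ge\mathcal Y(G)\ge\mathcal Y(G_N)^{1/N}.$$
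By Lemma 3.5, $\mathcal Y(G_N)=\mathrm e^{o(N)}\mathcal Z_\epsilon(G_N,\ell)$ along a tree-like sequence. This proves Proposition 3.1.

### 3.3 Counting on random covers: proof of Proposition 3.2

By Cauchy–Schwarz, the cubic form in (1.3) is continuous on $L^2(\mathrm e^xdx)$. We may therefore restrict (1.3) to step functions of bounded support, taking a value $f_i$ on $[i\delta,(i+1)\delta)$.

Let $\mathcal A$ be the set of triples $(i,j,k)$ with $f_if_jf_k>0$ whose closed cube lies in the interior of $\triangle$. Choosing $f$ and then refining the mesh $\delta$, we can ensure that
$$I:=\delta^3\sum_{\mathcal A}f_if_jf_k>\kappa'\mathrm e^{3\delta/2}.$$
Let $p=\delta^3f_if_jf_k/I$, a symmetric probability on $\mathcal A$. Let $q$ be its marginal, $m$ the mean of $q$, and $H$ the Shannon entropy. Then
$$H(p)=\log I-3\sum_iq_i\log(\delta f_i).$$
Since $\sum_i\delta f_i^2\mathrm e^{i\delta}\le1$, Jensen's inequality gives $H(q)+\sum_iq_i\log(\delta f_i^2\mathrm e^{i\delta})\le0$. Combining the two,
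$$H(p)-\tfrac32H(q)+\tfrac32\log\delta-\tfrac32\delta(m+1)\ge\log I-\tfrac32\delta>\log\kappa'.\tag{3.3}$$
Perturbing $p$, we may assume that it is also rational, and we take $N$ such that $Np$ is integral.

A cover of degree $N$ is given by one permutation for each edge of $G$. Label its half-edges by integers, so that the triples above each vertex of $G$ have empirical law $p$. Call the labelling *compatible* if the two halves of each edge agree. The mean number of compatible labellings of a random cover is a ratio of multinomial coefficients:
$$\binom N{Np}^{V}\binom N{Nq}^{-E}=\mathrm e^{N(VH(p)-EH(q))+o(N)}.\tag{3.4}$$

Now choose uniformly a pair consisting of a cover and a compatible labelling. With probability at least $3/4$, the cover has at least a quarter of the mean number (3.4). Given the labelling, the cover consists of independent uniform matchings between sets of size proportional to $N$. Its expected number of cycles of any fixed length is thus bounded. So there is a tree-like sequence of covers, each with at least a quarter of (3.4).

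Each compatible labelling defines a cube of volume $\delta^{NE}$ in the integral (2.3) for $G_N$. As $\bar\ell=1$, we have $\ell\cdot x\le NE\delta(m+1)$ on this cube. Given $\eta>0$, for $\epsilon$ small enough independently of $N$, we also have $\chi_\epsilon\ge1-\eta$ and $w_{\epsilon,\ell_e}(x)\ge(1-\eta)\mathrm e^{-\ell_ex}$ there. The integrand is non-negative elsewhere. The proposition follows from (3.3) and (3.4) by taking $\eta$ small. ∎

### 3.4 Optimality: proof of Proposition 3.3

By (2.8) and Markov's inequality, the region $\sum x_e\le2E$ carries at least half of $\mathcal Z(G,1)$. Label each edge by $i_e=\lfloor x_e/\delta\rfloor$, and call a triple of labels *admissible* if its cube meets $\triangle$. Then
$$\mathcal Z(G,1)\le2\sum\prod_e\delta\mathrm e^{-\delta i_e},$$
where the sum is over labellings with admissible triples and $\sum i_e\le2E/\delta$.

Fix the number $n_i=q_iE$ of edges with label $i$. These numbers describe a partition of an integer at most $2E/\delta$. There are thus $\mathrm e^{O(\sqrt{E/\delta})}$ choices, each with $O(\sqrt{E/\delta})$ non-zero terms. A labelling of the half-edges with these multiplicities is compatible with the matching with probability
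$$\frac{\prod_i(2n_i-1)!!}{(2E-1)!!}\le\mathrm e^{O(\sqrt{E/\delta})}\prod_iq_i^{n_i}.$$
Put $a_i=(q_i\delta\mathrm e^{-\delta i})^{1/2}$. Summing over all admissible labellings of the half-edges, the contribution of $(n_i)$ is at most
$$\mathrm e^{O(\sqrt{E/\delta})}\Big(\sum_{\text{admissible}}a_ia_ja_k\Big)^V .$$

An admissible cube shifted by $(3\delta,3\delta,3\delta)$ lies in $\triangle$. Let $f$ equal $a_i/\delta$ on $[(i+3)\delta,(i+4)\delta)$. Then $\int f^2\mathrm e^x\le\mathrm e^{4\delta}$, so the inner sum is at most $\kappa\mathrm e^{6\delta}$ by (1.3). Take $\delta=V^{-1/3}$. ∎

## 4. The limit law in large genus

### 4.1 Main result

Unless stated otherwise, lengths are independent exponentials of mean $1$. For a fixed graph, put
$$M(G)=\mathbb E_\ell\log\mathcal Z(G,\ell),\qquad F=\log\mathcal Z(G,\ell)+\sum_e(\ell_e-1).$$

**Proposition 4.1.** *There are constants $J>0$ and $\sigma_0>0$ such that, along every tree-like sequence of graphs without loops,*
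$$M(G)=\log\mathcal Z(G,1)+JE+o(E),$$
*and $(F-M(G))/\sqrt E$ converges in law to a centred Gaussian of variance $\sigma_0^2$.*

**Proposition 4.2.** *For the random one-face graph, $\mathbb E|M(G)-\mathbb EM(G)|=o(\sqrt g)$.*

**Proposition 4.3.** *There are $c>0$ and sets $\Omega_g\subset\mathcal M^{\rm comb}_{g,1}(L)$ such that $\mathbb P(\Omega_g)\to1$ and $\mathbb E[\mathscr Z\mathbf 1_{\Omega_g}]\le\mathrm e^{-cg}\,\mathbb E\mathscr Z$ for large $g$.*

*Proof of Theorem 1.2 assuming Propositions 4.1–4.3.* By (2.1),
$$\log\mathscr Z=F+E(\log\bar\ell-\bar\ell+1),$$
and the last term is bounded in $L^1$. So (2) follows from Propositions 4.1 and 4.2, with $\sigma^2=6\sigma_0^2$.

By Theorem 1.1, Proposition 3.3 and (2.2), we have $\mathcal Z(G,1)^{1/V}\to\kappa$ in probability. Hence $\mathscr Z^{1/V}\to\kappa_{\rm typ}:=\kappa\mathrm e^{3J/2}$, which exceeds $\kappa$.

For the mean, ${\rm MV}_{g,1}=(8/3)^{4g}\mathrm e^{O(1)}$ by [Agg, Theorem 1.7]. The total mass of $\mu_{\rm K}$ is $L^{6g-4}/\big(2^{3g-2}(3g-2)!\,24^gg!\big)$ by [Kon]. So (1.1) and (1.2) give
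$$\mathbb E\mathscr Z=\mathrm e^{o(g)}\Big(\frac83\Big)^{4g}192^g\,\frac{(3g)!\,g!}{(4g)!}\,\frac{(6g)!}{(12g)^{6g}}=\mathrm e^{o(g)}\big(2\mathrm e^{-3/2}\big)^{4g}.$$
Proposition 4.3 is (3). With Markov's inequality it also gives $\kappa_{\rm typ}<2\mathrm e^{-3/2}$. ∎

### 4.2 Comparison with the tree

Let $U$ be a finite set of vertices inducing a forest, either in a graph or in the trivalent tree $\mathbb T$. Let $E_U$ be the set of edges meeting $U$. The *wired measure* $\mathbf P^U$ is defined by (2.6), with the product restricted to $E_U$ and with $\tau=0$ outside $U$.

On a forest the rotations can be removed. The conductances therefore have law proportional to
$$\det(\Delta_c^U)^{-3/2}\prod_{e\in E_U}\gamma_{\ell_e}(dc_e),\tag{4.1}$$
where $\Delta^U_c$ is the scalar Laplacian with Dirichlet conditions outside $U$.

**Lemma 4.4.** *(a) The law of $(c_e)_{e\in E_U}$ under $\mathbf P$, or under $\mathbf P^{U'}$ for $U'\supset U$, is stochastically dominated by its law under $\mathbf P^U$.*

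*(b) Under $\mathbf P^U$, the conductances dominate independent variables with densities proportional to $c^{-1/2}\mathrm e^{-\ell_e^2c/2}$.*

*Proof.* (a) The ratio $\det\Delta_{R,c}/\det(\Delta^U_c)^3$ is the determinant of a Schur complement. That is the quadratic form obtained by minimising $\langle\tau,\Delta_{R,c}\tau\rangle$ over $\tau|_U$, so it increases with $c$. Thus the law under $\mathbf P$ has a decreasing density with respect to (4.1). The density of (4.1) is log-supermodular, as in (3.2), and the FKG inequality gives the claim. The same argument applies to $\mathbf P^{U'}$.

(b) The determinant in (4.1) is affine in $c_e$, with non-negative coefficients. So the conditional density of $c_e$ is $c^{-1/2}\mathrm e^{-\ell_e^2c/2}$ times a non-decreasing function. ∎

For the rest of this subsection, lengths are independent with any common law on $(0,\infty)$. As $U\uparrow\mathbb T$, the laws of the conductances decrease to a limit $\mathbf P^\infty$, which depends equivariantly on $\ell$. Put
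$$\xi_e^U=\ell_e\mathbf E^U[c_e]-\ell_e^{-1},\qquad\xi_e=\lim_{U\uparrow\mathbb T}\xi^U_e .$$

Let $e=(a,b)$ lie inside $U$. Let $A^U$ and $B^U$ be the effective conductances from $a$ and from $b$ to the complement of $U$, once $e$ is deleted. Given the conductances, each coordinate of $(\tau_a,R_e\tau_b)$ is Gaussian under $\mathbf P^U$, with inverse covariance
$$\begin{pmatrix}A^U+c_e&-c_e\\-c_e&B^U+c_e\end{pmatrix}.\tag{4.2}$$
Arguing as in (2.7), we get
$$\ell_e\xi^U_e=3-3\,\mathbf E^U[\rho^U],\qquad\rho^U=\frac{c_e(A^U+B^U)}{c_e(A^U+B^U)+A^UB^U}.\tag{4.3}$$
For fixed conductances, $A^U$ and $B^U$ decrease with $U$, and $\rho^U$ increases. We denote their limits by $A,B,\rho$.

**Lemma 4.5.** *Almost surely under $\mathbf P^\infty$, the numbers $c_e,A,B$ are positive. Their law is the limit of the law of $(c_e,A^U,B^U)$ under $\mathbf P^U$. Moreover $\mathbb E\,\mathbf E^\infty[\rho]=2/3$ and $\mathbb E[\ell_e\xi_e]=1$.*

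*Proof.* By Lemma 4.4(b), the conductances dominate independent, identically distributed positive variables. For small $\delta$, the edges with $c>\delta$ thus contain a supercritical percolation. Every branch of $\mathbb T$ contains an infinite cluster, and such clusters are transient [LP]. So $A,B>0$.

Along an exhaustion of $\mathbb T$, couple the conductances so that they decrease. Each $A^U$ is continuous and increasing in the conductances, and decreasing in $U$. The two monotone limits commute, which gives the convergence.

Finally, write $\rho=p_{ab}+p_{ba}$, where
$$p_{ab}=\frac{c_eB}{c_e(A+B)+AB}$$
is the share of the edge $e$ in the effective conductance from $a$ to infinity. The three shares at a vertex add up to $1$. By invariance under automorphisms of $\mathbb T$, each has mean $1/3$. We conclude with (4.3). ∎

The last step is the usual proof that the wired spanning forest has mean degree $2$ [LP].

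Consider now a tree-like sequence. Choose a uniformly random covering map from $\mathbb T$ onto a component of $G$, so that each edge of $\mathbb T$ is sent to a uniform edge of $G$. With probability tending to $1$, it is injective on any given ball. We couple the independent lengths on $G$ and on $\mathbb T$ so that they agree on a ball whose radius tends to infinity in probability, and we identify this ball with its image. Two independent covering maps can be treated in the same way at once.

**Lemma 4.6.** *(a) For each edge $e$ of $\mathbb T$, $\ell_e(\bar x_e-\xi_e)\to0$ in $L^1$.*

*(b) Take two independent covering maps and a finite set $U$. The joint law under $\mathbf P$ of the conductances on the two copies of $E_U$ converges weakly, in probability, to the product of their laws under $\mathbf P^\infty$.*

*Proof.* (a) By (2.7) and Lemma 4.4, for each $U$ we have $\bar x_e\le\xi_e^U$ with probability tending to $1$. Hence the positive part of $\ell_e(\bar x_e-\xi_e)$ tends to $0$, and it is bounded by $3$. The mean of $\ell_e(\bar x_e-\xi_e)$ also tends to $0$, by (2.8) and Lemma 4.5.

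(b) For each $U'\supset U$, the joint law is eventually dominated by $\mathbf P^{U'}\otimes\mathbf P^{U'}$. By (a), the means of each conductance under the two laws are close when $U'$ is large. So a monotone coupling makes the conductances themselves close. ∎

### 4.3 Inside a cell: proof of Proposition 4.1

**The mean.** Put $\ell^\theta=1-\theta+\theta\ell$. Then
$$M(G)-\log\mathcal Z(G,1)=\sum_e\int_0^1\mathbb E\big[(1-\ell_e)\,\bar x_e(\ell^\theta)\big]\,d\theta .$$
By (2.8), the integrand is dominated by $3|1-\ell_e|/\ell^\theta_e$, whose integral in $\theta$ is $3|\log\ell_e|$. Lemma 4.6(a) gives the first claim, with
$$J=\int_0^1\mathbb E\big[(1-\ell_e)\,\xi_e(\ell^\theta)\big]\,d\theta,\qquad\kappa_{\rm typ}=\kappa\,\mathrm e^{3J/2}.\tag{4.4}$$

Since $\log\mathcal Z$ is convex, $\bar x_e$ is non-increasing in $\ell_e$. The same therefore holds almost everywhere for $\mathbb E[\xi_e(\ell^\theta)\mid\ell_e]$. For $0<\theta<1$, this function tends to $0$ at infinity by (4.3), and it is not identically zero by Lemma 4.5. Its covariance with $\ell_e$ is thus negative, so $J>0$.

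**The fluctuations.** If $e,f,f'$ meet at a vertex, then $\bar x_e\le\bar x_f+\bar x_{f'}$. So (2.8) gives
$$\ell_e\bar x_e^2\le9\min\big(\ell_e^{-1},\ \ell_f^{-1}+\ell_{f'}^{-1}\big),$$
and the right side is integrable. By Lemma 4.6(a), $\sqrt{\ell_e}\,(\bar x_e-\xi_e)\to0$ in $L^2$.

We use Stein's method as in [Chat]. Write $\ell_e=|z_e|^2/2$ with $z_e$ standard Gaussian in $\mathbb R^2$. Then $\nabla_{z_e}F=(1-\bar x_e)z_e$, and $F$ lies in the Gaussian Sobolev space $W^{1,2}$. Let $z'$ be an independent copy of $z$, and put $z^u=uz+\sqrt{1-u^2}\,z'$. For smooth Lipschitz $\varphi$, the Gaussian covariance identity reads
$$\mathbb E[(F-M(G))\varphi(F)]=\mathbb E[\varphi'(F)W],\qquad W=\int_0^1\langle\nabla F(z),\nabla F(z^u)\rangle\,du .$$
By Stein's lemma, it suffices to show that $W/E$ converges in $L^1$ to a positive constant.

Replace $\bar x_e$ by $\min(\xi_e^U,T)$, where $U$ is the ball of radius $r$ around $e$. On the $o(E)$ edges where the ball of radius $r+1$ is not a tree, replace it by $0$. By the $L^2$ convergence and Cauchy–Schwarz, the resulting change in $W/E$ is asymptotically small in $L^1$ when $r$ and $T$ are large.

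The new sum has terms of bounded variance, each independent of all but boundedly many others. It therefore obeys the law of large numbers. With $Y=(1-\xi_e)z_e$, we obtain
$$\frac WE\longrightarrow\sigma_0^2=\int_0^1\mathbb E\langle Y(z),Y(z^u)\rangle\,du,\qquad\sigma^2=6\sigma_0^2.\tag{4.5}$$
In terms of the Hermite components $Y_k$, we have $\sigma_0^2=\sum_k\|Y_k\|^2/(k+1)$. This is positive, because $\xi_e\le3/\ell_e$ shows that $Y\neq0$. ∎

### 4.4 From cell to cell: proof of Proposition 4.2

A *switch* replaces two edges $e=(a,b)$ and $e'=(a',b')$ by $(a,b')$ and $(a',b)$, keeping the lengths. Call the new graph $G'$. By Proposition 2.1,
$$X:=\log\frac{\mathcal Z(G',\ell)}{\mathcal Z(G,\ell)}=\log\mathbf E[\Phi],\qquad\Phi=\frac{K_{\ell_e}(t_a,t_{b'})\,K_{\ell_{e'}}(t_{a'},t_b)}{K_{\ell_e}(t_a,t_b)\,K_{\ell_{e'}}(t_{a'},t_{b'})}.$$
Jensen's inequality bounds the negative part of $X$:
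$$X_-\le C\Big(1+|\log\ell_e|+|\log\ell_{e'}|+\sum_{v\in\{a,b,a',b'\}}\mathbf E\log(1+t_v)\Big).$$
Lemma A.1 now has two consequences.

- **(S1)** Every switch changes $M$ by $O(\log V)$, as one sees by applying the bound to the switch and to its inverse.
- **(S2)** If $e$ and $e'$ are uniform, then $\mathbb E[X_-^4]$ is bounded independently of $G$.

**Lemma 4.7.** *Along a tree-like sequence, with $e,e'$ independent uniform oriented edges, $(M(G')-M(G))_-\to0$ in probability.*

*Proof.* We use two copies of $\mathbb T$, centred at $e$ and $e'$, as in Lemma 4.6.

*Step 1: the switch on the tree.* Let $U$ be a ball around $e$. By (4.2) and Lemma 4.5, the law of $(t_a,t_b)$ under $\mathbf P^U$ has a weak limit $\lambda_e$ as the radius grows.

For finite $U$, this law is $K_{\ell_e}$ times a product of two measures, each depending only on one branch. Since $K_{\ell_e}$ is positive and continuous, the two factors converge vaguely after normalisation. Thus $\lambda_e$ is proportional to $K_{\ell_e}\,\nu_a\otimes\nu_b$, where $\nu_a$ depends, up to a scalar, only on the lengths in the branch at $a$.

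Write $[a,b]_e=\int K_{\ell_e}\,d\nu_a\,d\nu_b$, which is almost surely positive and finite. Then
$$X_\infty:=\log\int\Phi\,d\lambda_e\,d\lambda_{e'}=\log\frac{[a,b']_e\,[a',b]_{e'}}{[a,b]_e\,[a',b']_{e'}} .$$
Exchanging the branches at $b$ and $b'$ preserves the law of the lengths and changes the sign of $X_\infty$. So $X_\infty$ is finite and has a symmetric law.

*Step 2: convergence of the norms.* We claim that the law of $(t_a,t_b,t_{a'},t_{b'})$ under $\mathbf P$ converges weakly, in probability, to $\lambda_e\otimes\lambda_{e'}$.

Let $U$ be the union of the balls of radius $r$ around $e$ and $e'$. Limits are taken first along the sequence of graphs, and then as $r\to\infty$. Given $(c,R)$, the Gaussian field splits into independent parts, $\tau=\tau^U+h$. Here $\tau^U$ is the field with Dirichlet conditions outside $U$, and $h$ is the harmonic extension of the values outside $U$. By Lemma 4.6(b) and (4.2), the claim holds for $\tau^U$. It remains to prove that $h_a,h_b\to0$ in probability.

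By (2.7),
$$\mathbf E\big[c_e|\nabla_eh|^2\big]=3-\ell_e\bar x_e-3\,\mathbf E[\rho^U].$$
The mean of the right side tends to $3-1-2=0$, by Lemmas 4.5 and 4.6.

Let $\omega_a,\omega_b$ be the values at $a,b$ of the harmonic extension when $e$ is deleted. They do not involve $R_e$. By the series law, $h_a$ and $R_eh_b$ lie on the segment from $\omega_a$ to $R_e\omega_b$, and
$$\nabla_eh=(1-\rho^U)(\omega_a-R_e\omega_b).$$
Both $c_e$ and $1-\rho^U$ stay away from $0$ in probability, by Lemmas 4.5 and 4.6. So $\omega_a-R_e\omega_b\to0$ in probability.

Given all the other variables, $R_e$ has density at most $\mathrm e^{2c_et_at_b}$ with respect to Haar measure. This bound is tight, by (2.7) and Lemma A.1. The Haar measure of $\{R:|\omega_a-R\omega_b|\le\delta\}$ is $O(\delta^2/|\omega_b|^2)$. Therefore $\omega_b\to0$, and then $\omega_a\to0$, in probability. This proves the claim.

*Step 3: conclusion.* As $\Phi$ is positive and continuous, Step 2 gives $(X-X_\infty)_-\to0$ in probability. Truncate both variables to $[-T,T]$ and average over the lengths. The truncation of $X_\infty$ has mean zero. The truncation of $X$ exceeds $X$ by at most $(X_--T)_+$, which is uniformly small in $L^1$ for large $T$ by (S2). The lemma follows. ∎

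To use this lemma, we express the one-face graph in terms of a random permutation. Chapuy [Chap] proved that a trivalent one-face map of genus $g$ can be opened, in exactly $2^gg!$ ways, into a trivalent plane tree whose leaves are divided into an ordered list of $g$ triples. Each such tree arises exactly once. So our random graph is a uniform trivalent plane tree with leaves $1,\dots,3g$, in which the leaves are glued in consecutive triples.

Take $3g-2$ labelled inner vertices with two slots each, and give leaf $1$ a single slot. There are $E$ slots, and $E$ vertices other than leaf $1$. A bijection $\beta$ from these vertices to the slots defines a trivalent graph $G_\beta$: join each vertex to the owner of its slot, then glue the leaves. Our graph $G$ corresponds to a uniform $\beta$ among those with no cycle before the gluing.

Joyal's construction [Joy] removes this condition. Given any $\beta$, cut each cycle at its smallest vertex and concatenate the resulting paths in decreasing order of these vertices. Insert the path obtained between leaf $1$ and its neighbour, and mark that neighbour. This is a bijection from all $\beta$ to acyclic $\beta$ with one of the $E$ vertices marked.

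The construction uses at most one switch per cycle. The permutation of the cyclic vertices is uniform given their set, so there are $O(\log g)$ cycles on average. By (S1), we can couple $G$ with $G_\beta$, for $\beta$ uniform, so that
$$\mathbb E|M(G)-M(G_\beta)|=O(\log^2g).$$
In this coupling $G_\beta$ is also tree-like in probability.

Let $\beta'$ be obtained from $\beta$ by exchanging the slots of two independent uniform vertices. This is a switch of two uniform edges. Their orientations are prescribed, which changes probabilities by a factor at most $4$. By Lemma 4.7 and (S2), the negative part of $M(G_{\beta'})-M(G_\beta)$ tends to $0$ in $L^2$. So does the positive part, because $(\beta,\beta')$ is exchangeable.

The random transposition walk has spectral gap $2/E$ [DS]. Hence
$${\rm Var}\,M(G_\beta)\le\frac E4\,\mathbb E\big[(M(G_{\beta'})-M(G_\beta))^2\big]=o(g).$$
This proves Proposition 4.2.

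### 4.5 Typical value and mean: proof of Proposition 4.3

Normalise the lengths so that $\bar\ell=1$. Let $\mathbb Q$ be the probability measure on triples $(G,\ell,x)$ with density $\mathrm e^{-\ell\cdot x}\mathbf 1_{C_G}(x)/\mathbb E\mathscr Z$ with respect to $\mathbb P\otimes dx$.

With $y_e=\ell_ex_e$, we have on $\mathbb R_+^E\times C_G$
$$\mathrm e^{-\ell\cdot x}\,d\ell\,dx=\prod_e\mathrm e^{-y_e}dy_e\,\frac{dx_e}{x_e}.$$
Divide by the action $(\ell,x)\mapsto(s\ell,x/s)$. It follows that under $\mathbb Q$ the $y_e$ are independent exponentials, and are independent of $G$ and of the ray through $x$.

For a positive vector $v$, put $\Theta(v)=\big|E^{-1}\sum_ev_e^{\mathrm i}\big|$, which is invariant under dilations. For $\eta>0$, let
$$\Omega_g=\Big\{\Theta(\ell)\ge(1-\tfrac\eta2)\,|\Gamma(1+\mathrm i)|,\quad\prod_e\ell_e\ge\mathrm e^{-E}\Big\}.$$
An exponential variable $y$ satisfies $\mathbb Ey^{\mathrm i}=\Gamma(1+\mathrm i)$ and $\mathbb E\log y>-1$. So $\mathbb P(\Omega_g)\to1$. Since $\ell=y/x$, Hoeffding's inequality gives, for some $c_\eta>0$,
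$$\mathbb Q\big(\Omega_g\cap\{\Theta(x)\le1-\eta\}\big)\le4\mathrm e^{-c_\eta E}.\tag{4.6}$$

If $\Theta(x)>1-\eta$, then $\sum_e(1-\cos(\log x_e-\theta))\le2\eta E$ for some $\theta$ in a fixed $\eta$-net of the circle. Put
$$q_\eta=\sup_\theta\ \mathbb E\exp\Big(-\frac{1-\cos(\log y-\theta)}{\eta}\Big),$$
which tends to $0$ with $\eta$. On $\Omega_g$, Chernoff's bound gives
$$\int_{\{\Theta(x)>1-\eta\}}\mathrm e^{-\ell\cdot x}dx\le\lceil2\pi/\eta\rceil\,(\mathrm e^3q_\eta)^E .$$
Fix $\eta$ small enough that this is at most $\frac12\kappa^V$ for large $g$. By Theorem 1.1, it is then at most half of $\mathscr Z(\mathbf G)$. So $\mathbb Q(\Omega_g)$ is at most twice (4.6). Since $\mathbb Q(\Omega_g)=\mathbb E[\mathscr Z\mathbf 1_{\Omega_g}]/\mathbb E\mathscr Z$, the proposition follows. ∎

## Appendix A. A moment bound

**Lemma A.1.** *There is a universal $\alpha\in(0,1)$ such that, for every $(G,\ell)$,*
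$$\sum_v\mathbf E[t_v^\alpha]\le\frac2\alpha\sum_e\ell_e^\alpha .$$

*Proof.* Put $\psi(t)=\min(t,T)^\alpha$ and $\phi(t)=t\psi(t)$. Integrate the density of $(t_v)$ by parts along the vector field $(\phi(t_v))_v$. The field has linear growth, and its divergence relative to the density is bounded, so there is no boundary term. We get
$$\sum_v\mathbf E[3\psi_v+t_v\psi'_v]=\sum_{e=(a,b)}\mathbf E\Big[\frac{2(t_a-t_b)(\phi_a-\phi_b)}{\ell_e^2+(t_a-t_b)^2}+\frac{2(t_a+t_b)(\phi_a+\phi_b)}{\ell_e^2+(t_a+t_b)^2}\Big].$$
As $\psi$ is non-decreasing,
$$2(t_a\pm t_b)(\phi_a\pm\phi_b)\ge(t_a\pm t_b)^2(\psi_a+\psi_b).$$
We also have $t\psi'\le\alpha\psi$ and $\psi(t)\,\ell^2/(\ell^2+t^2)\le\ell^\alpha$. Therefore
$$\alpha\sum_v\mathbf E[\psi_v]\ge\sum_{e=(a,b)}\mathbf E\Big[\frac{(t_a-t_b)^2(\psi_a+\psi_b)}{\ell_e^2+(t_a-t_b)^2}\Big]-2\sum_e\ell_e^\alpha.\tag{A.1}$$

Fix a vertex $v$. Let $\lambda$ be the length of the shortest edge at $v$ which is not a loop, and let $w$ be its other end. Let $p$ be the conditional density of $t_v$ given the other norms. Each non-loop edge contributes at least $-2/\lambda$ to $(\log p)'$. The remaining factor is proportional to $t^2$, or to $t^2/(\ell^2+4t^2)$ if there is a loop of length $\ell$, and is increasing.

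Hence $(p\psi)(t+2\lambda)\ge\mathrm e^{-12}(p\psi)(t)$. Translating the interval $\{|t-t_w|\le\lambda\}$ by $2\lambda$ gives
$$\mathbf E\big[\psi_v\mathbf 1_{|t_v-t_w|\ge\lambda}\big]\ge\frac{\mathbf E[\psi_v]}{1+\mathrm e^{12}} .$$
Take $\alpha=\frac14(1+\mathrm e^{12})^{-1}$. The first sum on the right of (A.1) is then at least $2\alpha\sum_v\mathbf E[\psi_v]$. Rearrange, and let $T\to\infty$. ∎

## References

- [Agg] A. Aggarwal, *Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials*, Invent. Math. 226 (2021).
- [ABCGLW] J. E. Andersen, G. Borot, S. Charbonnier, A. Giacchetto, D. Lewański, C. Wheeler, *On the Kontsevich geometry of the combinatorial Teichmüller space*, arXiv:2010.11806.
- [AHA] F. Arana-Herrera, J. S. Athreya, *Square-integrability of the Mirzakhani function and statistics of simple closed geodesics on hyperbolic surfaces*, arXiv:1907.06287.
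- [BGL] S. Barazer, A. Giacchetto, M. Liu, *Length spectrum of large genus random metric maps*, arXiv:2312.10517.
- [BK] M. Biskup, R. Kotecký, *Phase coexistence of gradient Gibbs states*, Probab. Theory Related Fields 139 (2007).
- [BCDGW] G. Borot, S. Charbonnier, V. Delecroix, A. Giacchetto, C. Wheeler, *Around the combinatorial unit ball of measured foliations on bordered surfaces*, arXiv:2110.12538.
- [Buc] S. Buchholz, *Phase transitions for a class of gradient fields*, arXiv:1909.03021.
- [Chap] G. Chapuy, *The structure of unicellular maps, and a connection between maps of positive genus and planar labelled trees*, Probab. Theory Related Fields 147 (2010).
- [Chat] S. Chatterjee, *Fluctuations of eigenvalues and second order Poincaré inequalities*, Probab. Theory Related Fields 143 (2009).
- [Csi] P. Csikvári, *Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems*, J. Eur. Math. Soc. 19 (2017).
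- [DS] P. Diaconis, M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981).
- [GR] D. Gamarnik, K. Ramanan, *Uniqueness of Gibbs measures for continuous hardcore models*, arXiv:1708.04263.
- [Joy] A. Joyal, *Une théorie combinatoire des séries formelles*, Adv. Math. 42 (1981).
- [Kon] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).
- [Lyo] R. Lyons, *Asymptotic enumeration of spanning trees*, Combin. Probab. Comput. 14 (2005).
- [LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
- [Man] C. Manon, *Toric geometry of ${\rm SL}_2(\mathbb C)$ free group character varieties from outer space*, arXiv:1410.0072.
- [Mir07] M. Mirzakhani, *Weil–Petersson volumes and intersection theory on the moduli space of curves*, J. Amer. Math. Soc. 20 (2007).
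- [Mir08] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).
- [Mon] G. Mondello, *Triangulated Riemann surfaces with boundary and the Weil–Petersson Poisson structure*, J. Differential Geom. 81 (2009).
- [Ruo] N. Ruozzi, *The Bethe partition function of log-supermodular graphical models*, arXiv:1202.6035.
- [Sch] A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B 72 (1998).
- [Von] P. O. Vontobel, *Counting in graph covers: a combinatorial characterization of the Bethe entropy function*, IEEE Trans. Inform. Theory 59 (2013).
- [WL] T. R. S. Walsh, A. B. Lehman, *Counting rooted maps by genus I*, J. Combin. Theory Ser. B 13 (1972).
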